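# A short proof of the recovery threshold and optimal error rate in the binary non-uniform hypergraph block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of H.-X. Wang's theorem on the exact recovery threshold and the optimal error rate in the non-uniform hypergraph stochastic block model with two equal communities. One erasure coupling gives both lower bounds. One first-moment count of local maxima gives both upper bounds, for a polynomial-time algorithm that does not know the parameters. The proof uses no random matrix theory, eigenvector perturbation or sample splitting. It also applies when only the aggregated adjacency matrix is observed.

## 1. Introduction

### The model and the theorems

Fix a finite set $\mathcal L$ of integers $\ge2$, with largest element $L$. Let $N$ be even and $V=\{1,\dots,N\}$. A *bisection* is a vector $x\in\{\pm1\}^V$ with sum zero. Put $\chi_e(x)=1$ if $x$ is constant on $e\subseteq V$, and $\chi_e(x)=0$ otherwise.

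The hidden labelling $y$ is a uniformly random bisection. Given $y$, each set $e$ of size $\ell\in\mathcal L$ is independently an edge of the hypergraph $H$. Its probability $p_e$ is $\alpha_\ell$ if $\chi_e(y)=1$, and $\beta_\ell$ otherwise. The parameters $0<\beta_\ell\le\alpha_\ell\le 1$ may depend on $N$ in any way.

Let $H_e$ indicate that $e$ is an edge. Let $A_\ell$ be the matrix with zero diagonal whose $(i,j)$ entry counts the $\ell$-edges containing $i$ and $j$. The *aggregated adjacency matrix* is $A=\sum_\ell A_\ell$. With $d$ denoting Hamming distance, the *mismatch ratio* of $x\in\{\pm1\}^V$ is
$$\eta(x)=\min\{d(x,y),d(-x,y)\}/N.$$
Finally, set
$$M_\ell=2^{1-\ell}\binom{N-1}{\ell-1},\qquad \mu_\ell=\sqrt{M_\ell\alpha_\ell},\qquad \nu_\ell=\sqrt{M_\ell\beta_\ell},\qquad I=\sum_{\ell\in\mathcal L}(\mu_\ell-\nu_\ell)^2 .$$
Throughout, $N$ is large. In the proofs, constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\mathcal L$.

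**Theorem 1 (lower bound).** Suppose $\max_\ell\alpha_\ell\to0$. Let $J\ge I$ satisfy $J\to\infty$ and $J=O(\log N)$. There is $\lambda=Ne^{-(1+o(1))J}$ such that every estimator $\hat y$ satisfies
$$\mathbb E[N\eta(\hat y)]\gtrsim\min(\lambda,\lambda^2).$$
If $\lambda\to\infty$, then also $\mathbb P(N\eta(\hat y)\ge\lambda/4)\to1$.

**Theorem 2 (upper bound).** There is a deterministic polynomial-time algorithm, with input $H$ alone, that has the following property. If $I\to\infty$, there is $\Lambda=Ne^{-(1-o(1))I}$ such that its output $\hat y$ satisfies
$$\mathbb P\big(N\eta(\hat y)\ge s\big)\le(\Lambda/s)^2+e^{-N}\qquad\text{for all }s>0. \tag{1}$$
If in addition $\max_\ell\mu_\ell\le N^{o(1)}$, then the matrix $A$ alone suffices as input, with $e^{-N}$ replaced by $N^{-1+o(1)}$.

### Wang's theorem follows

Wang [W] writes $\alpha_\ell=a_\ell q_N/\binom{N-1}{\ell-1}$ and $\beta_\ell=b_\ell q_N/\binom{N-1}{\ell-1}$, where $q_N\to\infty$ and $q_N=O(\log N)$. In this notation
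$$I=D_{\rm GH}\,q_N,\qquad D_{\rm GH}=\sum_\ell2^{1-\ell}(\sqrt{a_\ell}-\sqrt{b_\ell})^2 .$$
We do not require $a_\ell$, $b_\ell$ or $a_\ell/b_\ell$ to be bounded.

* **Impossibility** [W, Theorem 2.1]. If $\limsup I/\log N<1$, take $J=(1-\varepsilon)\log N$ for a small fixed $\varepsilon>0$. With probability tending to one, any estimator makes at least $N^{\varepsilon-o(1)}\ge2$ errors.

* **Achievability** [W, Theorem 2.6]. If $\liminf I/\log N\ge1+\varepsilon$, take $s=1$. Exact recovery fails with probability at most $N^{-2\varepsilon+o(1)}\le N^{-\varepsilon}$.

* **The optimal rate** [W, Theorems 2.3 and 2.7(1)]. Summing the tail bound (1) over $s=1,\dots,N$ gives $\mathbb E[N\eta]\le2\min(\Lambda,\Lambda^2)+Ne^{-N}$. Suppose $I\to\infty$ and $I=O(\log N)$. Theorem 1 with $J=I$ then shows that
$$\inf_{\hat y}\mathbb E\,\eta(\hat y)=e^{-(1+o(1))I}\min(1,Ne^{-I}), \tag{2}$$
and that our algorithm attains this rate. For $I\le(1+o(1))\log N$ it is Wang's rate $e^{-(1+o(1))D_{\rm GH}q_N}$. If $D_{\rm GH}=0$, take $J=\sqrt{q_N}$ to get $\mathbb E\eta\ge e^{-o(q_N)}$.

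* **The rate in probability** [W, Theorem 2.7(2)]. Suppose $\kappa\le1$, $\kappa\log N\to\infty$ and $\liminf I/(\kappa\log N)\ge1+\varepsilon$. Taking $s=N^{1-\kappa}$ gives $\mathbb P(\eta\ge N^{-\kappa})\le N^{-\varepsilon\kappa}$.

There are three differences from the statements printed in [W].

1. Wang states the upper bounds for two particular refinements of a spectral estimate. We prove the same guarantees for a different algorithm, which is also polynomial-time and parameter-free. We do not analyse Wang's procedures or the suboptimal one-stage methods studied there.
2. Theorem 2.3 of [W] is printed without the restriction "below the threshold" made in that paper's abstract. The restriction is needed. For $q_N=\log N$ and fixed $D_{\rm GH}>1$, formula (2) gives $N^{1-2D_{\rm GH}+o(1)}$, which is much smaller than $N^{-D_{\rm GH}}$. The reason is that a bisection makes its errors in pairs.
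3. The condition $\alpha_\ell\to0$ in Theorem 1 is used implicitly in [W]. It cannot be dropped, because in dense graphs the non-edges also contribute to the exponent [ZZ].

### Previous proofs and what is new

For graphs, the threshold is due to Abbe, Bandeira and Hall [ABH] and to Mossel, Neeman and Sly [MNS]. The optimal rate is due to Zhang and Zhou [ZZ], with efficient algorithms in [GMZZ, YP, FC]. Uniform hypergraphs were treated in [KBG, CLW, ZT].

For non-uniform hypergraphs, the proofs we know are those of Wang [W] and, for independent labels and any fixed number of communities, Dumitriu and Wang [DW]. Both rest on a spectral-norm concentration theorem for sparse random hypergraphs. Wang adds a leave-one-out eigenvector analysis, an $\ell_p$ analysis of the refinement, and a large deviation principle for sums of binomials. Dumitriu and Wang add regularization and an analysis of iterated voting. A recent analysis for graphs that avoids sample splitting [LWY] also uses regularized operator-norm bounds and a contraction argument.

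Our proof needs none of these tools. It rests on two observations.

* The usual union bound for the *global* maximum of the likelihood [ABH, ZZ] works for *every local maximum* near $y$. One adds up the local optimality conditions over the misclassified vertices before applying the Chernoff bound (Lemma 3). Local maxima can be found in polynomial time, and a crude start suffices, however it depends on the data.
* The edges at a vertex carry no information about its label with probability $e^{-(1+o(1))I}$. Pairing such vertices gives both lower bounds while respecting the exact balance of $y$.

The proof also gives the rate (2) above the threshold, and recovery from the single matrix $A$. The latter is Question 1 of [W]. Bresler, Guo and Polyanskiy [BGP] settled it for uniform hypergraphs, and [W, §2.3] needs each $A_\ell$ separately.

Several ingredients are borrowed:

* the starting estimate follows Guédon and Vershynin [GV], applied to the relaxation in [KBG];
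* improvement by swaps goes back to Kernighan and Lin [KL];
* the lower bound uses a small test set as in [ABH], the tilted measure of [SGB], and Assouad's hypercube argument [As];
* estimating hyperedges by cliques comes from [BGP, MG].

We use only textbook facts without proof: the Bernstein and Paley–Zygmund inequalities, the bound of total variation by Hellinger affinity, the Schur product theorem, the Gaussian arcsine formula, and polynomial-time semidefinite programming [GLS].

## 2. Proof of Theorem 1

The *affinity* of two laws $P,P'$ on a finite set is $\sum\sqrt{PP'}$. It is multiplicative over independent coordinates. Two laws of affinity $\rho$ are within $\sqrt{1-\rho^2}$ in total variation.

Let $\rho_\ell$ be the affinity of $\mathrm{Bernoulli}(\alpha_\ell)$ and $\mathrm{Bernoulli}(\beta_\ell)$. Since $\alpha_\ell\to0$, we have $\rho_\ell\to1$ and
$$2(1-\rho_\ell)=(\sqrt{\alpha_\ell}-\sqrt{\beta_\ell})^2+(\sqrt{1-\alpha_\ell}-\sqrt{1-\beta_\ell})^2=(1+o(1))\frac{(\mu_\ell-\nu_\ell)^2}{M_\ell}. \tag{3}$$

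Let $n=\lfloor N/J^2\rfloor$, and let $U$ consist of $n$ uniformly chosen vertices from each community. Reveal $U$ and the labels outside $U$, and condition on them. The labels on $U$ then form a uniform bisection of $U$.

The *star* of $v\in U$ is the array of variables $H_{f\cup\{v\}}$ with $f\subseteq V\setminus U$ and $|f|+1\in\mathcal L$. Its law is $P_+$ or $P_-$ according to $y_v$. Call $e$ *inner* if $|e\cap U|\ge2$. Given $y$, the stars, the inner sets and the sets disjoint from $U$ are independent.

**Step 1: the two laws of a star overlap.** The laws $P_\pm$ differ only in coordinates $f$ on which $y$ is constant. Layer $\ell$ has $2\binom{N/2-n}{\ell-1}=(2+o(1))M_\ell$ such coordinates. By (3), the affinity of $P_+$ and $P_-$ is $B=e^{-(1+o(1))I}$.

Put $Q=\sqrt{P_+P_-}/B$ and $Z=\frac12\log(P_+/P_-)$. Exchanging the two communities outside $U$ preserves $Q$ and negates $Z$, so $\mathbb E_QZ=0$.

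Under the product measure $Q$, the variable $Z$ is a sum of independent terms $Z_f$, one for each of the coordinates above. In layer $\ell$ they satisfy $\mathbb E_Qe^{\pm Z_f}=1/\rho_\ell$. Since $t^2\le e^t+e^{-t}-2$, we get $\mathbb E_QZ_f^2\le2(1/\rho_\ell-1)$. Summing variances and using (3) gives $\mathbb E_QZ^2=O(I)$. By Jensen's inequality,
$$\sum\min(P_+,P_-)=B\,\mathbb E_Qe^{-|Z|}\ge Be^{-O(\sqrt I)}\ge\omega$$
for some $\omega=e^{-(1+o(1))J}$. Hence there are laws $R,R_+,R_-$ with
$$P_\pm=\omega R+(1-\omega)R_\pm .$$

**Step 2: pair the erased vertices.** We may generate the stars as follows. *Erase* each $v\in U$ independently with probability $\omega$. Draw its star from $R$ if it is erased, and from $R_{y_v}$ otherwise.

The numbers $K_\pm$ of erased vertices in the two communities are independent $\mathrm{Bin}(n,\omega)$ variables. Their mean is $\lambda:=n\omega=Ne^{-(1+o(1))J}$. Put $K=\min(K_+,K_-)$. Choose uniformly a family of $K$ disjoint pairs of erased vertices with opposite labels, and write them as $\{u_i,v_i\}$ with $u_i<v_i$.

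Now reveal the erased set, the pairs, and all labels outside the pairs. Let $\mathcal F$ denote everything revealed. The $2^K$ labellings compatible with $\mathcal F$ have the same prior probability and the same values of $K_\pm$, so they remain equally likely. Thus the signs $\sigma_i=y_{u_i}$ are independent and uniform given $\mathcal F$.

Given $\mathcal F$, only the law of the inner sets depends on $\sigma$. Changing one $\sigma_i$ affects $O(nN^{\ell-2})=O(M_\ell/J^2)$ inner sets of size $\ell$. By (3), the two resulting laws of $H$ have affinity at least $e^{-O(I/J^2)}$. Their total variation distance is therefore at most a deterministic $\tau=o(1)$. So for every function $\phi$ of $H$ and $(\sigma_j)_{j\ne i}$ with $|\phi|\le1$,
$$|\mathbb E[\sigma_i\phi\mid\mathcal F]|\le\tau. \tag{4}$$

**Step 3: count errors.** By conditioning on its random seed, we may assume that $\hat y$ is deterministic. Choose its sign so that it agrees with $y$ on at least half of $V\setminus U$. This uses only revealed information. Then $d(-\hat y,y)\ge N/2-n\ge|U|$, so $N\eta(\hat y)$ is at least the number of errors of $\hat y$ on the pairs. That is,
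$$N\eta(\hat y)\ge K-Y,\qquad Y=\sum_{i=1}^K\sigma_i\,\frac{\hat y_{u_i}-\hat y_{v_i}}2 .$$
Applying (4) to the terms of $Y$ and to the cross terms of $Y^2$ gives
$$\mathbb E[Y\mid\mathcal F]\le\tau K,\qquad \mathbb E[Y^2\mid\mathcal F]\le K+\tau K^2.$$

If $\lambda\to\infty$, Chebyshev's inequality gives $K\ge\lambda/2$ and $Y\le K/2$ with probability tending to one. In that case $N\eta(\hat y)\ge\lambda/4$.

For any $\lambda$, the Paley–Zygmund inequality gives $\mathbb P(K_\pm>\lambda/2)\ge\lambda/(4+4\lambda)$. Hence
$$\mathbb E[N\eta(\hat y)]\ge(1-\tau)\,\mathbb EK\gtrsim\max(1,\lambda)\Big(\frac{\lambda}{1+\lambda}\Big)^2\gtrsim\min(\lambda,\lambda^2).\qquad\blacksquare$$

## 3. The algorithm and its local maxima

From now on $y$ is fixed and $I\to\infty$. Let $h_\ell$ be the number of $\ell$-edges. For weights $w=(w_\ell)$ define
$$m_\ell(x)=\sum_{|e|=\ell}\chi_e(x)H_e,\qquad F_w(x)=\sum_\ell w_\ell m_\ell(x).$$
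Every bisection is constant on exactly $N_\ell=2\binom{N/2}{\ell}$ sets of size $\ell$.

If $x_u\ne x_v$, let $x^{uv}$ be $x$ with these two labels swapped. Call a bisection $x$ *stable* for $w$ if $F_w(x^{uv})\le F_w(x)$ for all such $u,v$.

**Algorithm.**

1. *Start.* Put $w^0_\ell=1/\lceil\sqrt{1+h_\ell/N}\,\rceil$ and $W=\sum_\ell w^0_\ell A_\ell$. Maximize $\langle W,X\rangle$, to additive error $1$, over positive semidefinite $X$ with unit diagonal and $X\mathbf 1=0$. Round each row of $X$ to a bisection by putting $+1$ on its $N/2$ largest entries. Among these $N$ bisections, let $z$ maximize $F_{w^0}$.

2. *Weights.* Compute the densities $\hat\alpha_\ell=m_\ell(z)/N_\ell$ and $\hat\beta_\ell=(h_\ell-m_\ell(z))/\big(\binom N\ell-N_\ell\big)$. Put
$$\hat\nu_\ell=\big\lceil (M_\ell\hat\beta_\ell)^{1/2}\big\rceil,\qquad \hat\mu_\ell=\max\big\{\hat\nu_\ell,\lceil (M_\ell\hat\alpha_\ell)^{1/2}\rceil\big\},$$
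$$\Delta=2+\sum_\ell(\hat\mu_\ell-\hat\nu_\ell),\qquad r=\frac{\Delta}{\lceil\log_2\Delta\rceil},\qquad w_\ell=\log\frac{\hat\mu_\ell+r}{\hat\nu_\ell+r}.$$

3. *Swaps.* Starting from $z$, make swaps that strictly increase $F_w$ until the bisection is stable. Output it as $\hat y$.

The function $F_w$ takes at most $\prod_\ell(h_\ell+1)$ values, and each $e^{F_w(x)}$ is a rational number of polynomial length. So the algorithm runs in polynomial time.

To see the purpose of Step 2, put
$$g_\ell=\mu_\ell^2(1-e^{-w_\ell})+\nu_\ell^2(1-e^{w_\ell})=(\mu_\ell-\nu_\ell)^2-e^{-w_\ell}(\mu_\ell-e^{w_\ell}\nu_\ell)^2. \tag{5}$$
This is largest at $w_\ell=\log(\mu_\ell/\nu_\ell)$. Step 2 estimates that weight, and the shift $r$ keeps the estimate small when $\mu_\ell\gg\nu_\ell$. Call $w$ *admissible* if, for every $\ell$,
$$1\le e^{w_\ell}\lesssim\log I,\qquad (1+\mu_\ell)w_\ell\lesssim\sqrt I\log I,\qquad g_\ell=(\mu_\ell-\nu_\ell)^2+O(I/\log I). \tag{6}$$
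The implied constants are those obtained in Section 4. The next lemma is the main step.

**Lemma 3.** Fix an admissible $w$ and a bisection $x$ with $0<k:=d(x,y)\le NI^{-1/3}$. Then, uniformly in $w$ and $x$,
$$\mathbb P(x\text{ is stable for }w)\le e^{-(1-o(1))Ik}.$$

*Proof.* The set $T=\{v:x_v\ne y_v\}$ has $k/2$ vertices in each community. Split it into fixed pairs $\{u,v\}$ with opposite labels. If $x$ is stable, then summing over these pairs gives
$$0\le S:=\sum_{\{u,v\}}\big(F_w(x)-F_w(x^{uv})\big)=\sum_ew_{|e|}c_eH_e,\qquad c_e=\sum_{\{u,v\}}\big(\chi_e(x)-\chi_e(x^{uv})\big).$$
Only pairs that meet $e$ contribute to $c_e$, so $|c_e|\le L$. Also $\sum_{|e|=\ell}c_e=0$, because $x$ and $x^{uv}$ are both bisections. By Markov's inequality and independence,
$$\log\mathbb P(S\ge0)\le\log\mathbb Ee^S\le\sum_ep_e\big(e^{w_{|e|}c_e}-1\big). \tag{7}$$
We bound the contribution of layer $\ell$ to the last sum. Sets disjoint from $T$ have $c_e=0$.

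*Sets with $|e\cap T|=1$.* Here $c_e=\chi_e(x)-\chi_e(y)$. Put $M'_\ell=\binom{(N-k)/2}{\ell-1}=(1+o(1))M_\ell$. Exactly $kM'_\ell$ of these sets have $c_e=1$ and $p_e=\beta_\ell$. Exactly $kM'_\ell$ have $c_e=-1$ and $p_e=\alpha_\ell$. The rest have $c_e=0$. By (6), their total contribution is
$$-k(M'_\ell/M_\ell)g_\ell=-k(\mu_\ell-\nu_\ell)^2+o(kI).$$

*Sets with $|e\cap T|\ge2$.* There are at most $k^2N^{\ell-2}\lesssim kI^{-1/3}M_\ell$ of these. Their coefficients $c_e$ sum to zero, because those of all the other sets do. We may therefore subtract $\beta_\ell w_\ell c_e$ from each term without changing the total. Each term becomes
$$p_e(e^{w_\ell c_e}-1-w_\ell c_e)+(p_e-\beta_\ell)w_\ell c_e\lesssim\alpha_\ell w_\ell^2e^{Lw_\ell}+(\alpha_\ell-\beta_\ell)w_\ell .$$
By (6) and $\mu_\ell^2-\nu_\ell^2\le2\mu_\ell\sqrt I$, their total contribution is
$$\lesssim kI^{-1/3}\big(\mu_\ell^2w_\ell^2e^{Lw_\ell}+(\mu_\ell^2-\nu_\ell^2)w_\ell\big)\lesssim kI^{2/3}(\log I)^{L+2}=o(kI).$$

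Summing over $\ell$ bounds the right side of (7) by $-(1-o(1))Ik$. $\blacksquare$

We need only crude information about the algorithm itself. The following lemma is proved in Section 4.

**Lemma 4.** There are a deterministic list of $I^{O(1)}$ admissible vectors and an event $\mathcal G$ of probability at least $1-e^{-N}$ such that, on $\mathcal G$, the vector $w$ from Step 2 is on the list and $\eta(\hat y)\le I^{-1/3}$.

*Proof of (1).* Suppose $\mathcal G$ holds and $N\eta(\hat y)=k>0$. Then $k$ is even and at most $NI^{-1/3}$. One of $\pm\hat y$ is at distance $k$ from $y$ and is stable for a listed vector. Lemma 3 and the bound $\binom Nk\le(eN/k)^k$ give
$$\mathbb P\big(\mathcal G,\ N\eta(\hat y)=k\big)\le I^{O(1)}\binom Nke^{-(1-o(1))Ik}\le\Big(\frac{\Lambda}{2k}\Big)^k$$
for some $\Lambda=Ne^{-(1-o(1))I}$ that does not depend on $k$.

If $s\le\Lambda$, then (1) is trivial. Otherwise, the sum over $k\ge\max(2,s)$ is at most $\sum_{k\ge2}(\Lambda/(2s))^k\le(\Lambda/s)^2$. $\blacksquare$

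## 4. Proof of Lemma 4

**The event.** Let $\mathcal G$ be the event that, for all $\ell$ and all $x,x'\in\{\pm1\}^V$,
$$h_\ell,\quad m_\ell(x),\quad x^{\mathsf T}A_\ell x'\quad\text{are each within }CN(1+\mu_\ell)\text{ of their means.} \tag{8}$$
Each of these statistics is a linear combination of the $H_e$ with $|e|=\ell$, with coefficients of absolute value at most $L^2$. Its variance is therefore $O(N\mu_\ell^2)$. By Bernstein's inequality, it deviates from its mean by more than $t$ with probability at most $2\exp(-ct^2/(N\mu_\ell^2+t))$, where $c=c(\mathcal L)>0$.

For $C$ large, each bound in (8) thus fails with probability at most $e^{-3N}$. There are $O(4^N)$ statistics, so $\mathbb P(\mathcal G)\ge1-e^{-N}$. The rest of this section is deterministic and uses only (8).

**A high score forces a small error.** Let $x$ be a bisection, with its sign chosen so that it differs from $y$ on a set $T$ of size $k=N\eta(x)\le N/2$. Every $\ell$-set with $\chi_e(x)=1$ and $\chi_e(y)=0$ meets $T$. Exactly $k\binom{(N-k)/2}{\ell-1}$ of them meet $T$ once. So there are $\asymp kM_\ell$ such sets, and
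$$N_\ell\alpha_\ell-\mathbb E\,m_\ell(x)\asymp N\eta(x)(\mu_\ell^2-\nu_\ell^2). \tag{9}$$
Multiply by $w_\ell$, sum over $\ell$, and use (8). For all bisections $x,x'$, and all nonnegative weights with the denominator below positive, we obtain
$$F_w(x)\ge F_w(x')\quad\Longrightarrow\quad\eta(x)\lesssim\eta(x')+\frac{\sum_\ell w_\ell(1+\mu_\ell)}{\sum_\ell w_\ell(\mu_\ell^2-\nu_\ell^2)}. \tag{10}$$

**Step 1 gives $\eta(z)\lesssim I^{-1/2}$.** Since $\mathbb Eh_\ell\asymp N\mu_\ell^2$, (8) gives $w^0_\ell\asymp1/(1+\mu_\ell)$. Some layer has $\mu_\ell-\nu_\ell\gtrsim\sqrt I$, and in that layer $\mu_\ell\ge1$. Therefore
$$\sum_\ell w^0_\ell(1+\mu_\ell)\lesssim1,\qquad\sum_\ell w^0_\ell(\mu_\ell^2-\nu_\ell^2)\gtrsim\sqrt I. \tag{11}$$

Let $\overline W=\sum_\ell w^0_\ell\,\mathbb EA_\ell$. This matrix is $\theta yy^{\mathsf T}$ plus multiples of $\mathbf{11}^{\mathsf T}$ and of the identity, where
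$$\theta=\tfrac12\sum_\ell w^0_\ell(\alpha_\ell-\beta_\ell)\binom{N/2-2}{\ell-2}\gtrsim\frac{\sqrt I}N .$$
By (8) and (11), $|x^{\mathsf T}(W-\overline W)x'|\lesssim N$ for all sign vectors $x,x'$.

Grothendieck's inequality now gives $|\langle W-\overline W,X\rangle|\lesssim N$. We include Krivine's proof [Kr]. Let $\gamma=\operatorname{arsinh}1<\pi/2$. With functions and powers applied entrywise,
$$\begin{pmatrix}\sinh\gamma X&\sin\gamma X\\ \sin\gamma X&\sinh\gamma X\end{pmatrix}=\sum_{j\ge0}\frac{\gamma^{2j+1}}{(2j+1)!}\begin{pmatrix}1&(-1)^j\\(-1)^j&1\end{pmatrix}\otimes X^{\circ(2j+1)}.$$
This matrix has unit diagonal, and it is positive semidefinite by the Schur product theorem. Let $(x,x')$ be the vector of signs of a centred Gaussian vector with this covariance. The arcsine formula gives $\mathbb E\,x_ix'_j=\frac2\pi\arcsin(\sin\gamma X_{ij})$. Hence $X=\frac{\pi}{2\gamma}\mathbb E\,x{x'}^{\mathsf T}$, which proves the claim.

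The matrix $yy^{\mathsf T}$ is feasible, $X$ is optimal to within $1$, and $|X_{ij}|\le1$. So
$$\theta\sum_{i,j}|X_{ij}-y_iy_j|=\theta(N^2-y^{\mathsf T}Xy)=\langle\overline W,yy^{\mathsf T}-X\rangle\le1+\langle W-\overline W,X-yy^{\mathsf T}\rangle\lesssim N.$$
Thus some row of $X$ is within $O(N/\sqrt I)$ of $y$ or $-y$ in $\ell_1$ distance. Rounding gives an $\ell_1$-nearest bisection to this row. By the triangle inequality, that bisection has mismatch ratio $O(I^{-1/2})$. Its $F_{w^0}$-score is at most that of $z$, so (10) and (11) give $\eta(z)\lesssim I^{-1/2}$.

**Step 2 gives admissible weights from a short list.** We have $\eta(z)(\mu_\ell^2-\nu_\ell^2)\lesssim\mu_\ell$. So (8) and (9) give $m_\ell(z)=N_\ell\alpha_\ell+O(N(1+\mu_\ell))$. Both $N_\ell$ and $\binom N\ell-N_\ell$ are $\asymp NM_\ell$. Using (8) for $h_\ell$ as well, we get
$$|M_\ell\hat\alpha_\ell-\mu_\ell^2|+|M_\ell\hat\beta_\ell-\nu_\ell^2|\lesssim1+\mu_\ell\lesssim\nu_\ell+\sqrt I .$$
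For $\xi,\zeta\ge0$ we have $|\xi^2-\zeta^2|\ge|\xi-\zeta|\max(\zeta,|\xi-\zeta|)$. So $|\xi^2-\zeta^2|\lesssim\zeta+\sqrt I$ implies $|\xi-\zeta|\lesssim I^{1/4}$. Since $\nu_\ell\le\mu_\ell$, it follows that
$$|\hat\mu_\ell-\mu_\ell|+|\hat\nu_\ell-\nu_\ell|\lesssim I^{1/4}. \tag{12}$$

Only $I^{O(1)}$ integer tuples with $\hat\mu_\ell\ge\hat\nu_\ell\ge0$ satisfy (12). Our list consists of the weight vectors they define.

Every such tuple has $\Delta\asymp\sqrt I$ and $r\asymp\sqrt I/\log I$, so $r\gg I^{1/4}$. Drop the index $\ell$ and write $t=e^w=(\hat\mu+r)/(\hat\nu+r)$. Then
$$1\le t\le1+\Delta/r\lesssim\log I,$$
$$(1+\mu)w\le(\hat\mu+r)(t-1)=t(\hat\mu-\hat\nu)\lesssim\sqrt I\log I,$$
$$\frac{(\mu-t\nu)^2}t=\frac{\big((\mu-\hat\mu-r)-t(\nu-\hat\nu-r)\big)^2}t\lesssim tr^2\lesssim\frac I{\log I}.$$
By (5), these are the three conditions in (6).

**Step 3 ends near $y$.** The inequality $1-e^{-t}\le t$ gives $g_\ell\le w_\ell(\mu_\ell^2-\nu_\ell^2)$. By (6), the denominator in (10) is therefore at least $(1-o(1))I$, and the numerator is $O(\sqrt I\log I)$. Since $F_w(\hat y)\ge F_w(z)$, we get $\eta(\hat y)\lesssim I^{-1/2}\log I$. This is at most $I^{-1/3}$ for large $N$. $\blacksquare$

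## 5. Using only the aggregated matrix

It remains to prove the last sentence of Theorem 2. Assume $\max_\ell\mu_\ell\le N^{o(1)}$. Let $G$ be the graph joining $i$ and $j$ when $A_{ij}>0$. Let $H'$ be the set of maximal cliques of $G$ with size in $\mathcal L$, which can be computed from $A$ in polynomial time. We run the algorithm on $H'$.

**Claim.** With probability at least $1-N^{-1+o(1)}$, every vertex lies in at most three sets of the symmetric difference $H\triangle H'$.

*Proof.* Consider the bipartite incidence graph between the vertices and the edges of $H$. Call a cycle in it *short* if it has length at most $6$.

The expected number of edges containing $b\ge1$ given vertices is at most $N^{1-b+o(1)}$. By independence, a fixed connected pattern with $i$ vertex nodes, $j$ edge nodes and $t$ incidences has at most $N^{i+j-t+o(1)}$ copies in expectation. Two distinct short cycles at distance at most $2$ give a connected pattern of bounded size with $t\ge i+j+1$. So, with the stated probability, there are no two such cycles. Assume this from now on.

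Suppose $v$ lies on no short cycle. Then the sets $e\setminus\{v\}$, for $v\in e\in H$, are disjoint, and $G$ has no edges between them. Hence the maximal cliques of size at least two through $v$ are exactly the edges of $H$ through $v$.

It follows that every vertex of a set in $H\triangle H'$ lies on a short cycle, and that cycle is unique. Any two vertices of the set are adjacent in $G$, so they lie on the same short cycle. A short cycle contains at most three vertices of $V$, and a three-element set has only three subsets of size at least two through a given element. $\blacksquare$

On the event of the claim, replacing $H$ by $H'$ changes each statistic in (8) by $O(N)$. So on $\mathcal G$ the bounds (8) hold for $H'$, around the same means and with a larger $C$. The deterministic argument of Section 4 then applies unchanged.

In Lemma 3, only sets that meet $T$ enter $S$, and at most $3k$ of them change. So if $x$ is stable in $H'$, the sum $S$ computed from $H$ satisfies $S\ge-3kL\max_\ell w_\ell=-o(kI)$. This has probability at most $e^{o(kI)}\,\mathbb Ee^S\le e^{-(1-o(1))Ik}$.

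The union bound of Section 3 now gives (1) with $N^{-1+o(1)}$ in place of $e^{-N}$. This completes the proof of Theorem 2. $\blacksquare$

In particular, when $\max_\ell\mu_\ell\le N^{o(1)}$, the matrix $A$ alone gives exact recovery above the threshold and the optimal error rate below it.
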